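\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,stmaryrd}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mucr}{\mu_{\mathrm{cr}}}
\newcommand{\Fcr}{F_{\mathrm{cr}}}
\newcommand{\Cp}[1]{C^{#1}_{\mathrm{pw}}}
\newcommand{\jump}[1]{\llbracket #1\rrbracket}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ee}{\mathbf{e}_2}
\DeclareMathOperator{\dv}{div}

\title[Solitary waves in two layers: a short proof]{A short construction of large-amplitude solitary waves in two-layer stratified water}
\author{Claude}
\date{Autonomous unpublished manuscript}

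\begin{document}

\begin{abstract}
Sinambela proved that two-layer stratified water with a free surface supports, for every piecewise smooth upstream density and current, a continuous curve of solitary waves that starts at the critical laminar flow and approaches horizontal stagnation. We give a short proof of this theorem, which also requires less regularity of the data.

No small-amplitude theory is used. Waves of all sizes are obtained at once by adding a localized force and letting it tend to zero, and analyticity joins them into a curve. The velocity is bounded by the maximum principle alone.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The density of sea water often changes abruptly across a thin pycnocline and gradually above and below it. A natural model consists of two continuously stratified layers, separated by a free interface and covered by a free surface. This paper is about solitary waves of large amplitude in that model.

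Large solitary waves were first constructed by Amick and Toland \cite{AmickToland} for homogeneous irrotational flow. Amick \cite{Amick} and Amick and Turner \cite{AmickTurner} treated stratified fluids between rigid walls. With a free surface, Wheeler \cite{Wheeler13} allowed general vorticity, and Chen, Walsh, and Wheeler \cite{CWW} allowed any smooth stratification and current. Sinambela \cite{Sinambela} extended their theorem to two layers. Recent related work concerns solitary waves that may overhang \cite{CWZ} and periodic waves with a density jump \cite{FMW}.

The only proof of the two-layer theorem known to us is the original one. It constructs small waves by a center manifold reduction, and proves that they are locally unique and nondegenerate. It obtains monotonicity by moving planes and a nodal analysis based on Serrin's corner lemma. It bounds the velocity at the interface with the almost monotonicity formula of Caffarelli, Jerison, and Kenig \cite{CJK}. We prove the theorem with none of these tools. From the literature we need only the standard linear elliptic estimates and finite-dimensional topology listed in Appendix~\ref{sec:quoted}.

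\subsection{Governing equations}

In a frame moving with the wave speed $c>0$, the fluid occupies $\Omega=\Omega_+\cup\Omega_-$, where
\[
\Omega_+=\{\zeta(x)<y<\eta(x)\},\qquad \Omega_-=\{-d<y<\zeta(x)\}.
\]
The layers have far-field thicknesses $d_\pm>0$, and $d=d_++d_-$. In each layer the velocity $(u,v)$, density $\varrho$, and pressure $P$ satisfy
\begin{equation}\label{euler}
\left\{\begin{aligned}
&u_x+v_y=0, && \varrho\big((u-c)u_x+vu_y\big)=-P_x,\\
&(u-c)\varrho_x+v\varrho_y=0,\quad && \varrho\big((u-c)v_x+vv_y\big)=-P_y-g\varrho,
\end{aligned}\right.
\end{equation}
where $g>0$. Let $\jump{\,\cdot\,}$ denote the upper minus the lower trace on the interface. The boundary conditions are
\begin{equation}\label{bc}
\left\{\begin{aligned}
&v=0 &&\text{on } y=-d,\\
&v=(u-c)\zeta_x,\quad \jump{P}=0 &&\text{on } y=\zeta(x),\\
&v=(u-c)\eta_x,\quad P=P_{\mathrm{atm}}\quad &&\text{on } y=\eta(x).
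\end{aligned}\right.
\end{equation}
A \emph{solitary wave} is a solution with $u<c$ in $\overline\Omega$ such that, uniformly over the streamlines,
\begin{equation}\label{asymptotic}
(u,v,\varrho,\eta,\zeta)\to(c-Fu^*,\,0,\,\mathring\varrho,\,0,\,-d_+)\qquad\text{as }|x|\to\infty.
\end{equation}
The positive profiles $u^*(y)$ and $\mathring\varrho(y)$ are given, and the stratification is stable: $\mathring\varrho$ is non-increasing on $[-d,0]$. The parameter $F>0$ is the \emph{Froude number}. We do not normalize $u^*$, since this would only rescale $F$.

A wave is \emph{supercritical} if $F>\Fcr$, where $\Fcr$ is defined in Section~\ref{sec:critical}. It is \emph{symmetric} if $u,\eta,\zeta$ are even and $v$ is odd in $x$. It is a \emph{monotone wave of elevation} if every streamline other than the bed lies strictly above its limiting height and has negative slope for $x>0$.

\subsection{Statement of results}

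\begin{theorem}[Large-amplitude solitary waves]\label{thm:main}
Fix $c,g,d_+,d_->0$, $\alpha\in(0,1)$, and an integer $k\ge2$. Let $u^*$ and $\mathring\varrho$ be positive and of class $C^{k+\alpha}$ on each of $[-d,-d_+]$ and $[-d_+,0]$, with $\mathring\varrho$ non-increasing. Then \eqref{euler}--\eqref{asymptotic} has a continuous curve of solitary waves
\[
\mathscr C=\{(u(s),v(s),\eta(s),\zeta(s),F(s)):0<s<\infty\},
\]
with $u(s),v(s)\in C^{k+\alpha}(\overline{\Omega_\pm(s)})$ and $\eta(s),\zeta(s)\in C^{k+1+\alpha}(\R)$, such that the following hold.
\begin{enumerate}[label=\normalfont(\alph*)]
\item \textup{(Stagnation limit)} $\inf_{\Omega(s)}|c-u(s)|\to0$ as $s\to\infty$.
\item \textup{(Critical laminar flow)} $(u,v,\eta,\zeta,F)(s)\to(c-\Fcr u^*,0,0,-d_+,\Fcr)$ as $s\to0$.
\item \textup{(Symmetry and monotonicity)} Each wave on $\mathscr C$ is a supercritical, symmetric, monotone wave of elevation.
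\end{enumerate}
\end{theorem}

As in \cite{Sinambela}, continuity and the limit in (b) refer to the stated H\"older norms after the layers have been flattened by streamline coordinates.

\begin{remark}
The case $k=8$ is \cite[Theorem 1.1]{Sinambela}, and the case $k=2$ is conjectured in the remark that follows it. That paper also proves results outside its main theorem, among them the uniqueness of small waves and the symmetry of all supercritical waves of elevation. We neither use nor reprove them.
\end{remark}

We also obtain the bound $(u-c)^2+v^2\le CF^2$, where $C$ does not depend on the distance from stagnation; see Theorem~\ref{thm:velocity}.

\subsection{Plan of the paper}

In Section~\ref{sec:formulation} we label each streamline by its upstream height, following Turner \cite{Turner} and Amick and Turner \cite{AmickTurner}. The problem becomes one equation in divergence form, with parameter $\mu=g/F^2$. We add a localized force of strength $\epsilon\ge0$. Section~\ref{sec:linear} derives the linear theory from one coercivity inequality.

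Section~\ref{sec:qual} contains the qualitative theory. The identities that exclude critical waves and fronts are versions of those in \cite{CWW,Sinambela}, and the force enters both with a favorable sign. Monotonicity is propagated by the maximum principle for sets of small measure, an idea we take from Berestycki and Nirenberg \cite{BN}.

Section~\ref{sec:large} proves the theorem. For the velocity bound, Varvaruca \cite{Varvaruca} and Chen, Walsh, and Wheeler \cite{CWW} apply the maximum principle to the pressure plus a multiple of the stream function. We observe that this works across an interface if the multiple is three times larger in the upper layer.

For existence, we start at $\mu=0$, where the forced problem has a unique nondegenerate solution. Smale's mod $2$ argument \cite{Smale} continues it to a path of forced waves of every size. These paths converge as $\epsilon\to0$ to connected sets of free waves, and analyticity turns the connected sets into a curve. Limits of approximate continua go back to \cite{AmickToland}, and Wheeler \cite{Wheeler15} continued solitary waves forced by a surface pressure. The use of analyticity to obtain paths is due to Dancer \cite{Dancer}; see also \cite{BT}. To our knowledge, the two new points are the treatment of the interface in the velocity bound and the use of these devices to replace the small-amplitude theory.

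\section{Formulation}\label{sec:formulation}

\subsection{Height function formulation}

Let $R=\R\times(-d,0)$, with coordinates $(x,z)$, and let $R^\pm$ be its parts above and below $z=-d_+$. We write the streamline with upstream height $z$ as $y=z+w(x,z)$. Put
\[
\rho(z)=\mathring\varrho(z),\qquad a(z)=\rho(z)u^*(z)^2,\qquad \mu=g/F^2 .
\]
On the half-plane $\xi_2>-1$ define
\[
f(\xi)=\frac{|\xi|^2}{2(1+\xi_2)},\qquad
G(\xi)=\nabla f(\xi)=\left(\frac{\xi_1}{1+\xi_2},\ \frac12-\frac{1+\xi_1^2}{2(1+\xi_2)^2}\right).
\]
The Hessian $DG$ has first entry $(1+\xi_2)^{-1}$ and determinant $(1+\xi_2)^{-4}$. So it is positive definite, and $DG(0)=I$. The sets $\{f\le K\}$ are compact discs inside the half-plane. We record two identities:
\begin{equation}\label{algebra}
G(\xi)\cdot\xi=\frac{2+\xi_2}{2(1+\xi_2)^2}\,|\xi|^2,\qquad
\xi_2-G_2(\xi)=\frac{\xi_1^2+(3+2\xi_2)\xi_2^2}{2(1+\xi_2)^2}.
\end{equation}

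Fix $\theta(x)=e^{-x^2}$. For $\epsilon\in[0,1]$, the \emph{forced height equation} is
\begin{equation}\label{height}
\left\{\begin{aligned}
\dv\big(aG(\nabla w)\big)&=\mu\rho'(w+\epsilon\theta) &&\text{in }R^\pm,\\
aG_2(\nabla w)&=\mu\rho\,(w+\epsilon\theta) &&\text{on }z=0,\\
\jump{aG_2(\nabla w)}&=\mu\jump{\rho}(w+\epsilon\theta),\quad\jump{w}=0\quad &&\text{on }z=-d_+,\\
w&=0&&\text{on }z=-d.
\end{aligned}\right.
\end{equation}
For $\sigma>0$ not an integer, $\Cp{\sigma}$ denotes the functions on $R$ whose restrictions to $R^\pm$ have finite $C^\sigma$ norm, and $|\cdot|_\sigma$ is the sum of the two norms. A \emph{bounded solution} is a solution $w\in\Cp{k+1+\alpha}$ of \eqref{height} that is even in $x$ and has $\inf(1+w_z)>0$.

\begin{lemma}\label{lem:euler}
Let $w$ be a bounded solution with $\epsilon=0$ and $\mu>0$, and suppose that $w,\nabla w\to0$ uniformly as $|x|\to\infty$. Set $\eta=w(\cdot,0)$ and $\zeta=-d_++w(\cdot,-d_+)$, and at the point $(x,z+w(x,z))$ set
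\begin{equation}\label{physical}
\begin{gathered}
\varrho=\rho(z),\qquad (u-c,v)=-\frac{Fu^*(z)}{1+w_z}\,(1,w_x),\\
P=P_{\mathrm{atm}}+g\int_z^0\rho-g\rho w+F^2aG_2(\nabla w).
\end{gathered}
\end{equation}
This is a symmetric solitary wave with the regularity stated in Theorem~\ref{thm:main}.
\end{lemma}

\begin{proof}
The map $(x,z)\mapsto(x,z+w)$ is a $C^{k+1+\alpha}$ diffeomorphism from $\overline{R^\pm}$ onto $\overline{\Omega_\pm}$. The relative velocity equals $F(\partial_y,-\partial_x)\int_z^0u^*$. It is therefore divergence free and tangent to the level curves of $z$, which gives the two equations on the left of \eqref{euler} and the kinematic conditions.

The quantity $P+\frac12\varrho((u-c)^2+v^2)+g\varrho y$ depends only on $z$. This is the component of the momentum equation along the streamlines. Since these are never vertical, it remains to check the vertical component. With the derivatives on the right taken in the variables $(x,z)$,
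\[
\varrho\big((u-c)v_x+vv_y\big)=\frac{F^2\partial_x[aG_1(\nabla w)]}{1+w_z},\qquad
P_y+g\varrho=\frac{F^2\partial_z[aG_2(\nabla w)]-g\rho'w}{1+w_z}.
\]
The sum vanishes by the first line of \eqref{height}. The next two lines give the conditions on $P$, and the decay of $w$ and $\nabla w$ gives \eqref{asymptotic}.
\end{proof}

Let $\nu$ be the measure on $[-d,0]$ with density $-\rho'$ in each layer, an atom of mass $-\jump{\rho}$ at $-d_+$, and an atom of mass $\rho(0)$ at $0$. Stability means that $\nu\ge0$. Put $J\omega(z)=\int_{[z,0]}\omega\,d\nu$. For $\omega,\varphi\in H^1(-d,0)$ with $\varphi(-d)=0$,
\begin{equation}\label{nu}
\int\omega\varphi\,d\nu=\int_{-d}^0\rho\,(\omega\varphi)_z\,dz=\int_{-d}^0(J\omega)\,\varphi_z\,dz.
\end{equation}
Acting in the variable $z$, the operator $J$ is bounded on the continuous functions in $\Cp{\sigma}$, with values in $\Cp{\sigma}$, for $\sigma\le k+\alpha$. Integration by parts shows that the differential equation and the two flux conditions in \eqref{height} are equivalent to
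\begin{equation}\label{slice}
\int_{-d}^0 a\big(G_2(\nabla w)\varphi_z-\partial_x[G_1(\nabla w)]\varphi\big)\,dz=\mu\int(w+\epsilon\theta)\varphi\,d\nu
\end{equation}
for every $x$ and every such $\varphi$.

\subsection{Flow force}

For a bounded solution define
\[
S(x)=\int_{-d}^0a\big(w_xG_1(\nabla w)-f(\nabla w)\big)\,dz+\mu\int\big(\tfrac12w^2+\epsilon\theta w\big)\,d\nu .
\]
When $\epsilon=0$, the quantity $-F^2S$ is the flow force minus its value for the background current. Differentiating, and using \eqref{slice} with $\varphi=w_x(x,\cdot)$, we find
\begin{equation}\label{flowforce}
S'(x)=\mu\epsilon\,\theta'(x)\int w\,d\nu .
\end{equation}

\subsection{Function spaces and the operator equation}

Let $H$ be the space of $\varphi\in H^1(R)$ that vanish on $z=-d$, with norm $\|\varphi\|=\|\nabla\varphi\|_{L^2}$. Write $\pair{\omega}{\varphi}=\int_\R\int\omega\varphi\,d\nu\,dx$, and set
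\[
X=\{w\in H\cap\Cp{k+1+\alpha}: w\text{ is even in }x\},
\]
with the sum of the two norms. If $w\in X$, then $w,\nabla w\to0$ uniformly as $|x|\to\infty$. Let $Y$ be the space of functionals $\varphi\mapsto\iint_R\bb\cdot\nabla\varphi$ on $H$, where $\bb\in L^2\cap\Cp{k+\alpha}$ has first component odd and second component even in $x$. It is a Banach space with the quotient norm. On the open set
\[
\mathscr U=\{(w,\mu)\in X\times\R:\ \inf(1+w_z)>0,\ \mu<\mucr\},
\]
where $\mucr>0$ is given by \eqref{mucr} below, define $\mathcal F^\epsilon:\mathscr U\to Y$ by
\[
\mathcal F^\epsilon(w,\mu)\varphi=\iint_R aG(\nabla w)\cdot\nabla\varphi-\mu\pair{w+\epsilon\theta}{\varphi}.
\]
By \eqref{nu}, this corresponds to $\bb=aG(\nabla w)-\mu J(w+\epsilon\theta)\ee$, where $\ee=(0,1)$. The map $\mathcal F^\epsilon$ is real analytic, because $G(\xi)$ is a rational matrix function times $\xi$ and $\Cp{k+\alpha}$ is a Banach algebra. Its zeros are the solutions of \eqref{height} in $\mathscr U$.

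We call an even function $w$ \emph{monotone} if $w\ge0$, and $w_x\le0$ for $x\ge0$. For $w\in X$ the second condition implies the first. Let
\[
\mathscr Z_\epsilon=\{(w,\mu)\in\mathscr U:\mathcal F^\epsilon(w,\mu)=0,\ \mu\ge0\},\qquad
\mathscr M_\epsilon=\{(w,\mu)\in\mathscr Z_\epsilon:w\text{ is monotone}\}.
\]
We measure the size of a wave by
\[
N(w)=\sup_R f(\nabla w).
\]
A bound on $N$ confines $\nabla w$ to a compact convex set on which $DG$ is positive definite. It then makes the matrices
\[
A[w_0,w_1]=a\int_0^1DG\big((1-t)\nabla w_0+t\nabla w_1\big)\,dt,\qquad A[w]=A[w,w],
\]
uniformly bounded and elliptic. Note that $aG(\nabla w_1)-aG(\nabla w_0)=A[w_0,w_1]\nabla(w_1-w_0)$.

If $(w,\mu)\in\mathscr Z_\epsilon$, then differentiation in $x$ gives
\begin{equation}\label{wx}
\iint_RA[w]\nabla w_x\cdot\nabla\varphi=\mu\pair{w_x+\epsilon\theta'}{\varphi}
\end{equation}
for all $\varphi\in H$ with bounded support. Since $w_x\in L^2$, Caccioppoli's inequality, with the right side written by the first equality in \eqref{nu}, shows that $w_x\in H$. Hence \eqref{wx} holds for all $\varphi\in H$.

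\section{Linearized operators}\label{sec:linear}

\subsection{The critical Froude number}\label{sec:critical}

Define $\Fcr=\sqrt{g/\mucr}$, where
\begin{equation}\label{mucr}
\mucr=\min\left\{\int_{-d}^0a\varphi_z^2\,dz:\ \varphi\in H^1(-d,0),\ \varphi(-d)=0,\ \int\varphi^2\,d\nu=1\right\}.
\end{equation}
Since $H^1(-d,0)$ embeds compactly in $C^0$, the minimum is positive and is attained at some $\Phi$. Replacing $\Phi$ by $|\Phi|$, we may take $\Phi\ge0$. Thus $\mucr$ is the least $\mu$ for which the linearization of \eqref{height} at $w=0$ has a nontrivial solution independent of $x$. This is the critical value used in \cite{Sinambela}.

The Euler--Lagrange equation is $a\Phi_z=\mucr J\Phi$. So $\Phi$ is non-decreasing, $\Phi(0)>0$, and
\begin{equation}\label{Phi}
a\Phi_z\ge\mucr\,\rho(0)\Phi(0)>0 .
\end{equation}

\subsection{Fredholm property}

\begin{lemma}[Coercivity]\label{lem:coercive}
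Given $K>0$ and $\mu_0\in[0,\mucr)$, there are $\tau,c_0>0$ with the following property. Suppose that $N(w_i)\le K$, and that $|\nabla w_i|\le\tau$ for $|x|\ge L$, for $i=0,1$. Let $\chi=\chi(x)$ take values in $[0,1]$ and equal $1$ on $[-L,L]$. Then for all $\mu\le\mu_0$ and $\omega\in H$,
\[
\iint_RA[w_0,w_1]\nabla\omega\cdot\nabla\omega-\mu\pair{(1-\chi)\omega}{\omega}\ge c_0\|\omega\|^2 .
\]
\end{lemma}

\begin{proof}
Fix $\beta\in(\mu_0/\mucr,1)$. For small $\tau$ we have $A[w_0,w_1]\ge\beta aI$ where $|x|\ge L$, because $DG(0)=I$. On each vertical line there, \eqref{mucr} gives $\mu\int(1-\chi)\omega^2d\nu\le(\mu_0/\mucr)\int a\omega_z^2\,dz$. Where $|x|<L$, use uniform ellipticity.
\end{proof}

\begin{lemma}\label{lem:fredholm}
The operator $\mathcal F^\epsilon_w(w,\mu):X\to Y$ is Fredholm of index $0$ at every point of $\mathscr U$. It is invertible at $(0,0)$, and $(0,0)$ is the only zero of $\mathcal F^\epsilon$ with $\mu=0$.
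\end{lemma}

\begin{proof}
Choose $L$ as in Lemma~\ref{lem:coercive} with $w_0=w_1=w$, and take $\chi$ smooth, even, and compactly supported. Then $\mathcal F_w^\epsilon=\mathcal L_0-\mathcal L_1$, where
\[
(\mathcal L_0\omega)\varphi=\iint_RA[w]\nabla\omega\cdot\nabla\varphi-\mu\pair{(1-\chi)\omega}{\varphi},\qquad
(\mathcal L_1\omega)\varphi=\mu\pair{\chi\omega}{\varphi}.
\]
The operator $\mathcal L_1$ is represented by $\mu\chi(J\omega)\ee$. It is compact by the Arzel\`a--Ascoli theorem, and it vanishes when $\mu=0$.

We claim that $\mathcal L_0:X\to Y$ is bijective. Given an element of $Y$ represented by $\bb$, the Lax--Milgram lemma provides a unique preimage $\omega\in H$, which is even by uniqueness. It solves \eqref{linear} with $A=A[w]$ and with $\bb$ replaced by $\bb+\mu(1-\chi)(J\omega)\ee$. The traces of $\omega$ on horizontal lines are bounded in $L^4(\R)$, so $J\omega\in L^4(R)$. By Theorem~\ref{thm:linear}(a) and Morrey's inequality, $\omega\in\Cp{\gamma}$ for some $\gamma\in(0,1)$. Repeated use of Theorem~\ref{thm:linear}(b) gives $\omega\in X$. This proves the claim, and with it the statements about $\mathcal F^\epsilon_w$.

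Finally, if $\mathcal F^\epsilon(w,0)=0$, then testing with $w$ and using \eqref{algebra} gives $w=0$.
\end{proof}

\section{Qualitative properties}\label{sec:qual}

\subsection{Bounds on the Froude number}

\begin{lemma}[Critical waves are trivial]\label{lem:critical}
Let $w$ be a bounded solution with $\mu=\mucr$ such that $\nabla w\to0$ uniformly as $|x|\to\infty$. Then $w\equiv0$ and $\epsilon=0$.
\end{lemma}

\begin{proof}
Take $\varphi=\Phi$ in \eqref{slice} and use $\mucr\int w\Phi\,d\nu=\int aw_z\Phi_z\,dz$. This gives
\[
\frac{d}{dx}\int_{-d}^0aG_1(\nabla w)\Phi\,dz=-\int_{-d}^0a\big(w_z-G_2(\nabla w)\big)\Phi_z\,dz-\mucr\epsilon\theta\int\Phi\,d\nu .
\]
By \eqref{algebra} and \eqref{Phi}, both terms on the right are non-positive. The integral on the left tends to $0$ as $x\to\pm\infty$, so both terms vanish identically. Hence $\nabla w\equiv0$ and $\epsilon=0$.
\end{proof}

\begin{lemma}[Upper bound on $F$]\label{lem:froude}
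Let $(w,\mu)\in\mathscr Z_0$ with $w\not\equiv0$, and put $h_*=\sup_R(1+w_z)\ge1$. Then
\[
\mu\ge\frac{1+h_*}{2h_*^2}\,\mucr .
\]
\end{lemma}

\begin{proof}
The function $(1+h)/(2h^2)$ is decreasing. Testing the equation with $w$, and using \eqref{algebra} and \eqref{mucr}, we get
\[
\frac{1+h_*}{2h_*^2}\iint_Ra|\nabla w|^2\le\mu\pair{w}{w}\le\frac{\mu}{\mucr}\iint_Ra|\nabla w|^2 .\qedhere
\]
\end{proof}

\subsection{Nonexistence of fronts}

If $(w,\mu)\in\mathscr M_\epsilon$, then $S$ is even, vanishes at infinity, and is non-increasing for $x>0$ by \eqref{flowforce}. Therefore
\begin{equation}\label{Spositive}
S\ge0\qquad\text{for all }(w,\mu)\in\mathscr M_\epsilon .
\end{equation}
This inequality survives local limits, and it forces them to decay.

\begin{lemma}\label{lem:decay}
Let $w$ be a monotone bounded solution with $\mu\ge0$ and $S\ge0$. Then $w,\nabla w\to0$ uniformly as $|x|\to\infty$.
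\end{lemma}

\begin{proof}
By monotonicity and the Arzel\`a--Ascoli theorem, the translates $w(\cdot+t,\cdot)$ converge as $t\to\infty$ to a function $W(z)\ge0$, locally in $C^2(\overline{R^\pm})$. It satisfies \eqref{slice} with $\epsilon=0$, that is, $aG_2(0,W_z)=\mu JW\ge0$. Since $G_2(0,t)$ has the sign of $t$, we have $W_z\ge0$. Moreover $\mu\int W^2d\nu=\int aG_2(0,W_z)W_z\,dz$, so \eqref{algebra} gives
\[
0\le\lim_{x\to\infty}S(x)=\int_{-d}^0a\big(\tfrac12G_2(0,W_z)W_z-f(0,W_z)\big)\,dz=-\int_{-d}^0\frac{aW_z^3}{4(1+W_z)^2}\,dz .
\]
Hence $W\equiv0$.
\end{proof}

\subsection{Monotonicity}

\begin{lemma}\label{lem:strict}
If $(w,\mu)\in\mathscr M_\epsilon$ and $w\not\equiv0$, then $w_x<0$ for $x>0$ and $-d<z\le0$.
\end{lemma}

\begin{proof}
For $x>0$ we have $-w_x\ge0$ and $-\theta'\ge0$. By \eqref{wx}, the continuous function $-w_x$ is a non-negative weak supersolution there. It is not identically zero, so Theorem~\ref{thm:linear}(c) applies.
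\end{proof}

\begin{lemma}[Open property]\label{lem:open}
Let $(w,\mu)\in\mathscr M_\epsilon$, and suppose that $w\not\equiv0$ or $\mu=0$. Then every point of $\mathscr Z_\epsilon$ close enough to $(w,\mu)$ lies in $\mathscr M_\epsilon$.
\end{lemma}

\begin{proof}
Let $(w_n,\mu_n)\to(w,\mu)$ in $\mathscr Z_\epsilon$. Put $\omega_n=\max\{\partial_xw_n,0\}$ for $x>0$ and $\omega_n=0$ for $x\le0$. Then $\omega_n\in H$, because $\partial_xw_n\in H$ vanishes on $x=0$. Testing \eqref{wx} for $w_n$ with $\omega_n$, and using $\theta'\omega_n\le0$, gives
\[
\iint_RA[w_n]\nabla\omega_n\cdot\nabla\omega_n\le\mu_n\pair{\omega_n}{\omega_n}.
\]
For large $n$, Lemma~\ref{lem:coercive} applies with $L$ and $c_0$ independent of $n$. Let $\chi$ be the indicator function of $[-L,L]$, and let $E_n=\{\omega_n>0,\ |x|<L\}$. By \eqref{nu}, H\"older's inequality, and the embedding $H\subset L^4$,
\[
c_0\|\omega_n\|^2\le\mu_n\pair{\chi\omega_n}{\omega_n}=2\mu_n\iint_{E_n}\rho\,\omega_n\partial_z\omega_n\le C\mu_n|E_n|^{1/4}\|\omega_n\|^2 .
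\]
Either $\mu_n\to0$, or $w\not\equiv0$ and then $|E_n|\to0$ by Lemma~\ref{lem:strict}. In both cases $\omega_n=0$ for large $n$.
\end{proof}

\section{Large-amplitude existence theory}\label{sec:large}

\subsection{Velocity bound}

\begin{theorem}\label{thm:velocity}
There is a constant $C$, depending only on $a$, $\rho$, and $d_\pm$, such that every $(w,\mu)\in\mathscr Z_0$ with $\mu>0$ satisfies
\[
\frac{1+w_x^2}{(1+w_z)^2}\le C\qquad\text{and}\qquad N(w)\le C\sup_R(1+w_z).
\]
In particular, the corresponding wave has $(u-c)^2+v^2\le CF^2$.
\end{theorem}

\begin{proof}
The second bound follows from the first because $f(\xi)=\frac{1+\xi_1^2}{2(1+\xi_2)}+\frac{\xi_2-1}{2}$. To prove the first we work in the physical variables $(x,y)$. Put
\[
\psi=\int_z^0\sqrt a,\qquad V=(\psi_y,-\psi_x)=\frac{\sqrt\varrho}{F}(u-c,v),\qquad q=|\nabla\psi|,\qquad p=\frac{P-P_{\mathrm{atm}}}{F^2}.
\]
Since $k\ge2$, we have $\psi\in C^3$ and $p\in C^2$ in each closed layer. By Lemma~\ref{lem:euler},
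\begin{gather}
q^2=a\,\frac{1+w_x^2}{(1+w_z)^2},\qquad p+\tfrac12q^2=\mu\int_z^0\rho+\tfrac12a-\mu\rho w,\label{bernoulli}\\
(V\cdot\nabla)V=-\nabla p-\mu\varrho\,\ee .\label{momentum}
\end{gather}
So we must bound $Q=\sup q$, which is finite.

\emph{Step 1: preliminary bounds.} Since $(V\cdot\nabla)V=\nabla(q^2/2)-\Delta\psi\,\nabla\psi$ and $w=y-z$, these equations give Yih's equation $\sqrt a\,\Delta\psi=\mu\rho'w-a'/2$. On the surface $p=0$, so $\mu\rho(0)\eta\le a(0)/2$ by \eqref{bernoulli}. Also $-d\le w\le\eta+d$ and $\mu<\mucr$, so $\mu|w|$ is bounded. Hence there is a constant $C_0\ge1$, depending only on the data, such that
\begin{equation}\label{C0}
\psi,\quad \mu\varrho,\quad |p+\tfrac12q^2|,\quad |\Delta\psi|\ \le\ C_0,\qquad\quad |\mu\varrho_y|\le C_0q .
\end{equation}
Let $\nn=-\nabla\psi/q$ be the upward unit normal to the streamlines, and let $\mathbf t$ be a unit tangent. Let $\kappa$ be the curvature of the streamlines, taken positive where they are convex graphs. Then $D^2\psi(\mathbf t,\mathbf t)=\kappa q$. The normal component and the divergence of \eqref{momentum} are
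\begin{equation}\label{pressure}
\partial_\nn p=-\kappa q^2-\mu\varrho\,\nn\cdot\ee,\qquad \Delta p=2\det D^2\psi-\mu\varrho_y .
\end{equation}

\emph{Step 2: a lower bound on the pressure.} We may assume that $Q>2C_0$. Let $\Theta(\psi)\ge0$ be the continuous piecewise linear function with $\Theta(0)=0$ and with slope
\[
M=3Q\quad\text{in }\Omega_+,\qquad M=Q\quad\text{in }\Omega_- .
\]
The function $\Pi=p+\Theta(\psi)$ is continuous on $\overline\Omega$, and
\begin{equation}\label{Pin}
\partial_\nn\Pi=-\kappa q^2-\mu\varrho\,\nn\cdot\ee-Mq,\qquad 0<\nn\cdot\ee\le1 .
\end{equation}
We claim that $\Pi\ge-2C_0$. Now $\Pi=0$ on the surface, and $\liminf\Pi\ge0$ as $|x|\to\infty$. If the claim fails, then $\Pi$ attains its minimum at a point below the surface, and $p<-2C_0$ there. There are three cases.

\emph{The bed.} Here $\kappa=0$, so $\partial_\nn\Pi<0$. This is impossible at a minimum.

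\emph{The interior of a layer.} Here $\partial_\nn\Pi=0$, so $m:=-\kappa q\ge M\ge Q$. Computing in the frame $(\mathbf t,\nn)$, we find $\det D^2\psi\le-m(\Delta\psi+m)\le m(C_0-m)$. By \eqref{C0} and \eqref{pressure},
\[
\Delta\Pi\le2m(C_0-m)+C_0Q+C_0M\le2m(2C_0-m)<0 .
\]
This too is impossible at a minimum.

\emph{The interface.} Let $q_\pm$ be the two traces of $q$. Since $p<-2C_0$, \eqref{C0} gives $q_-\ge1$ and
\[
\frac{q_+^2}{q_-^2}\le\frac{|p|+C_0}{|p|-C_0}\le3,\qquad\text{so}\qquad q_+\le2q_- .
\]
At the minimum, $\partial_\nn\Pi\ge0$ on the upper side and $\partial_\nn\Pi\le0$ on the lower side. The curvature $\kappa$ is the same on both sides, so \eqref{Pin} yields
\[
\frac{3Q}{2q_-}\le\frac{3Q}{q_+}\le-\kappa\le\frac{Q}{q_-}+\frac{C_0}{q_-^2}\le\frac{Q+C_0}{q_-}.
\]
This contradicts $Q>2C_0$, and the claim follows.

\emph{Step 3: conclusion.} By the claim, $p\ge-2C_0-3C_0Q$. Then \eqref{C0} gives $\frac12Q^2\le3C_0+3C_0Q$, and so $Q\le7C_0$.
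\end{proof}

\subsection{Uniform regularity and compactness}

\begin{lemma}\label{lem:regularity}
For each $K$ there is a constant $C$ such that $|w|_{k+1+\alpha}\le C$ whenever $\epsilon\in[0,1]$, $(w,\mu)\in\mathscr Z_\epsilon$, and $N(w)\le K$.
\end{lemma}

\begin{proof}
The functions $\nabla w$ and $w$ are bounded in terms of $K$. By \eqref{wx}, $w_x$ solves \eqref{linear} with $A=A[w]$ and the bounded field $\bb=\mu J(w_x+\epsilon\theta')\ee$. In each layer, the first line of \eqref{height} reads
\begin{equation}\label{wzz}
A_{22}w_{zz}=-A_{11}w_{xx}-2A_{12}w_{xz}-a'G_2(\nabla w)+\mu\rho'(w+\epsilon\theta).
\end{equation}
Theorem~\ref{thm:linear}(a) bounds $\nabla w_x$ locally in $L^r$ for some $r>2$, and \eqref{wzz} then bounds $w_{zz}$ in the same way. By Morrey's inequality, $|w|_{1+\gamma}$ is bounded for some $\gamma\in(0,\alpha]$.

Suppose that $|w|_{\sigma+1}$ is bounded, where $\sigma\le k-1+\alpha$. Then so are $|A|_\sigma$ and $|\bb|_\sigma$. Theorem~\ref{thm:linear}(b) bounds $|w_x|_{\sigma+1}$, and \eqref{wzz} bounds $|w_{zz}|_\sigma$. Hence $|w|_{\sigma+2}$ is bounded. Apply this with $\sigma=\gamma$, and then with $\sigma=\alpha,1+\alpha,\dots,k-1+\alpha$.
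\end{proof}

\begin{lemma}[Compactness]\label{lem:compact}
Let $\epsilon_n\in[0,1]$ and $(w_n,\mu_n)\in\mathscr M_{\epsilon_n}$, with $N(w_n)$ bounded. Then a subsequence of $(w_n,\mu_n,\epsilon_n)$ converges in $\Cp{k+1+\alpha}\times\R^2$ to a limit $(w,\mu,\epsilon)$, and one of the following holds.
\begin{enumerate}[label=\normalfont(\roman*)]
\item $(w,\mu)\in\mathscr M_\epsilon$, and the convergence is in $X\times\R^2$.
\item $(w,\mu,\epsilon)=(0,\mucr,0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:regularity}, we may assume that $(\mu_n,\epsilon_n)\to(\mu,\epsilon)$ and that $w_n\to w$ locally in $C^2(\overline{R^\pm})$. The limit is a monotone bounded solution, and it has $S\ge0$ by \eqref{Spositive}. Thus $w,\nabla w\to0$ at infinity by Lemma~\ref{lem:decay}. Since $0\le w_n(x,z)\le w_n(L,z)$ for $|x|\ge L$, it follows that $w_n\to w$ uniformly on $R$. By interpolation, $w_n\to w$ in $\Cp{k+\alpha}$.

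The difference $\omega=w_n-w_l$ satisfies, for all $\varphi\in H$,
\begin{equation}\label{difference}
\iint_RA[w_l,w_n]\nabla\omega\cdot\nabla\varphi=\pair{\mu_n(w_n+\epsilon_n\theta)-\mu_l(w_l+\epsilon_l\theta)}{\varphi}.
\end{equation}
The matrices are bounded in $\Cp{k+\alpha}$, so Theorem~\ref{thm:linear}(b) shows that $(w_n)$ is Cauchy in $\Cp{k+1+\alpha}$. If $\mu=\mucr$, then Lemma~\ref{lem:critical} gives (ii).

Suppose that $\mu<\mucr$. For large $n$ and $l$, Lemma~\ref{lem:coercive} applies with $L$ and $c_0$ fixed. Taking $\varphi=\omega$ in \eqref{difference}, we obtain
\[
c_0\|\omega\|^2\le C\|\omega\|_{L^\infty}^2+C\big(|\mu_n-\mu_l|\,\|w_l\|+|\mu_n\epsilon_n-\mu_l\epsilon_l|\big)\|\omega\| .
\]
The same inequality holds with $(w_l,\mu_l,\epsilon_l)$ replaced by the solution $(0,\mu_n,0)$, and this shows that $\|w_n\|$ is bounded. Hence $(w_n)$ is Cauchy in $H$, and (i) holds.
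\end{proof}

\subsection{Continuation}

\begin{lemma}\label{lem:continuation}
Let $\epsilon\in[0,1]$.
\begin{enumerate}[label=\normalfont(\alph*)]
\item The set $\mathscr Z_\epsilon$ is locally path connected.
\item The path component $\mathscr K_\epsilon$ of $(0,0)$ in $\mathscr Z_\epsilon$ is not compact.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E$ be a compact subset of $\mathscr Z_\epsilon$. By Lemma~\ref{lem:fredholm} and compactness, there is a finite-dimensional subspace $Y_0\subset Y$ that, together with the range of $D\mathcal F^\epsilon$, spans $Y$ at every point of an open neighborhood $\mathscr V$ of $E$. By the analytic implicit function theorem,
\[
\Sigma=\mathscr V\cap(\mathcal F^\epsilon)^{-1}(Y_0)
\]
is a real-analytic manifold of dimension $\dim Y_0+1$. It contains all the zeros of $\mathcal F^\epsilon$ in $\mathscr V$.

(a) At a point with $\mu>0$, take $E$ to be that point and apply Theorem~\ref{thm:loj} to the analytic map $\mathcal F^\epsilon:\Sigma\to Y_0$. The only point with $\mu=0$ is $(0,0)$, and near it the zero set is a graph over $\mu$ by Lemma~\ref{lem:fredholm}.

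(b) By (a), $\mathscr K_\epsilon$ is open and closed in $\mathscr Z_\epsilon$. Suppose it is compact, and take $E=\mathscr K_\epsilon$. Choose a relatively compact open neighborhood $O$ of $E$ in $\Sigma$ with $\overline O\cap\mathscr Z_\epsilon=E$. For $e\in Y_0$, consider the compact set
\[
\Gamma_e=\{(w,\mu)\in\overline O:\ \mathcal F^\epsilon(w,\mu)=e,\ \mu\ge0\}.
\]
As $e\to0$, these sets accumulate only on $E$. So for small $e$ the set $\Gamma_e$ lies in $O$, and it can meet $\{\mu=0\}$ only near $(0,0)$. By the implicit function theorem it does so exactly once, and transversally. By Sard's theorem we may take $e$ to be a regular value of $\mathcal F^\epsilon:O\to Y_0$. Then $\Gamma_e$ is a compact one-dimensional manifold with exactly one boundary point, which is impossible.
\end{proof}

We now remove the force. Let
\[
\mathscr S=\{(w,\mu)\in\mathscr M_0:\ w\not\equiv0\}.
\]
On $\mathscr S$ we have $N>0$, and also $\mu>0$ by Lemma~\ref{lem:froude}. By Lemma~\ref{lem:open}, $\mathscr S$ is open in $\mathscr Z_0$, so it is locally path connected. By Lemma~\ref{lem:compact}, each level set of $N$ in $\mathscr S$ is compact.

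\begin{prop}\label{prop:paths}
For each $n\ge1$ there is a path in $\mathscr S$ from a point with $N=2^{-n}$ to a point with $N=2^n$.
\end{prop}

\begin{proof}
Let $\epsilon\in(0,1]$. The set $\mathscr M_\epsilon$ is closed in $\mathscr Z_\epsilon$ and contains $(0,0)$. It is also open by Lemma~\ref{lem:open}, because $w=0$ solves the forced problem only when $\mu=0$. Hence $\mathscr K_\epsilon\subset\mathscr M_\epsilon$. If $N$ were bounded on $\mathscr K_\epsilon$, then this closed set would be compact by Lemma~\ref{lem:compact}, in which (ii) cannot occur for fixed $\epsilon>0$. That contradicts Lemma~\ref{lem:continuation}(b).

Since $N(0)=0$, the set $\mathscr M_\epsilon$ therefore contains a path $\Lambda_\epsilon$ that runs from $N=2^{-n}$ to $N=2^n$ and stays between these levels. The sets $\Lambda_\epsilon\times\{\epsilon\}$ all lie in
\[
\{(w,\mu,\epsilon):\ 0\le\epsilon\le1,\ (w,\mu)\in\mathscr M_\epsilon,\ 2^{-n}\le N(w)\le2^n\},
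\]
which is compact by Lemma~\ref{lem:compact}. Along a sequence $\epsilon\to0$, they converge in the Hausdorff metric to a connected subset of $\mathscr S\times\{0\}$ that meets both levels. As $\mathscr S$ is locally path connected, this subset lies in a single path component.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first splice the paths of Proposition~\ref{prop:paths} into one curve. On the $n$th path, for $|j|\le n$, let $\pi_{n,j}$ be the last point with $N=2^j$ if $j\ge0$, and the first such point if $j<0$. These points occur in order of increasing $j$. Between $\pi_{n,j}$ and $\pi_{n,j+1}$ we have $N\ge2^j$ if $j\ge0$, and $N\le2^{j+1}$ if $j\le-2$.

The level sets of $N$ are compact, so along a diagonal subsequence $\pi_{n,j}\to\pi_j\in\mathscr S$ for every $j\in\mathbb Z$. Fix $j$ and take $n$ large. By local path connectedness, we can join $\pi_j$ to $\pi_{n,j}$, and $\pi_{n,j+1}$ to $\pi_{j+1}$, by paths in $\mathscr S$ on which $N$ changes by less than a factor of $2$. This gives a path from $\pi_j$ to $\pi_{j+1}$ on which $N\ge2^{j-1}$ if $j\ge0$, and $N\le2^{j+2}$ if $j\le-2$. Parameterize it by $s\in[2^j,2^{j+1}]$. Together these paths form a continuous curve $(w,\mu):(0,\infty)\to\mathscr S$ with
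\[
N(w(s))\to0\quad\text{as }s\to0,\qquad N(w(s))\to\infty\quad\text{as }s\to\infty .
\]
Put $F(s)=\sqrt{g/\mu(s)}$ and $h_*(s)=\sup_R(1+w_z(s))$. Lemma~\ref{lem:euler} turns $(w(s),\mu(s))$ into a continuous curve $\mathscr C$ of solitary waves with the required regularity.

\emph{Part (c).} The waves are symmetric because $w$ is even, and supercritical because $\mu<\mucr$. By Lemma~\ref{lem:strict} and the decay of $w$, they are monotone waves of elevation.

\emph{Part (b).} As $s\to0$ we have $\nabla w(s)\to0$ uniformly. Hence $|w(s)|_{k+1+\alpha}\to0$ by Lemma~\ref{lem:compact}. Also $h_*(s)\to1$, so $\mu(s)\to\mucr$ by Lemma~\ref{lem:froude}. Now use \eqref{physical}.

\emph{Part (a).} As $s\to\infty$, Theorem~\ref{thm:velocity} gives $h_*(s)\to\infty$. By Lemma~\ref{lem:froude}, $F^2\le2\Fcr^2h_*$. Therefore \eqref{physical} yields
\[
0\le\inf_{\Omega(s)}(c-u(s))\le\frac{F(s)\sup u^*}{h_*(s)}\le\frac{\sqrt2\,\Fcr\sup u^*}{\sqrt{h_*(s)}}\longrightarrow0 .\qedhere
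\]
\end{proof}

\appendix

\section{Quoted results}\label{sec:quoted}

Let $A$ be a measurable symmetric matrix field on $R$ with $\lambda^{-1}I\le A\le\lambda I$. Let $\omega$ belong to $H^1$ on bounded subsets of $R$ and vanish on $z=-d$. We consider the linear equation
\begin{equation}\label{linear}
\iint_R(A\nabla\omega-\bb)\cdot\nabla\varphi=0\qquad\text{for all }\varphi\in H\text{ with bounded support.}
\end{equation}
Write $\|\cdot\|_{(r)}$ for the supremum over $x_0\in\R$ of the $L^r$ norms on $R\cap\{|x-x_0|<1\}$.

\begin{theorem}\label{thm:linear}
\leavevmode
\begin{enumerate}[label=\normalfont(\alph*)]
\item \textup{(Meyers \cite{Meyers})} There are $r\in(2,4]$ and $C$, depending only on $\lambda$ and $d$, such that \eqref{linear} implies
\[
\|\nabla\omega\|_{(r)}\le C\big(\|\omega\|_{(2)}+\|\bb\|_{(r)}\big).
\]
\item \textup{(Schauder estimate at an interface \cite{Zhuge})} Let $\sigma>0$ not be an integer. If \eqref{linear} holds with $A,\bb\in\Cp{\sigma}$ and $\|\omega\|_{(2)}<\infty$, then $\omega\in\Cp{\sigma+1}$ and
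\[
|\omega|_{\sigma+1}\le C\big(\|\omega\|_{(2)}+|\bb|_\sigma\big).
\]
Here $C$ depends only on $\lambda$, $\sigma$, $d_\pm$, and an upper bound for $|A|_\sigma$.
\item \textup{(Strong maximum principle \cite[Theorem 8.19]{GT})} Suppose that $\omega$ is continuous and non-negative for $x>0$. Suppose also that $\iint_RA\nabla\omega\cdot\nabla\varphi\ge0$ for all non-negative $\varphi\in H$ with bounded support in $\{x>0\}$. Then on $\{x>0,\ -d<z\le0\}$, either $\omega>0$ or $\omega\equiv0$.
\end{enumerate}
\end{theorem}

The cited results are interior ones. To obtain the statements above, reflect $\omega$ oddly across $z=-d$ and evenly across $z=0$, and reflect $A$ and $\bb$ accordingly. Each of these lines then becomes a flat interface of the same kind as $z=-d_+$.

\begin{theorem}[{\L}ojasiewicz \cite{Loj}]\label{thm:loj}
The zero set of a real-analytic map from an open subset of $\R^n$ to $\R^m$ has a locally finite triangulation. In particular, it is locally path connected.
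\end{theorem}

We have also used three textbook facts. The regular values of a smooth map between finite-dimensional second countable manifolds are dense, and a compact one-dimensional manifold has an even number of boundary points \cite{Milnor}. In a compact metric space, every sequence of nonempty compact connected sets has a subsequence that converges in the Hausdorff metric \cite[Section 7.3]{BBI}, and the limit is connected.

\end{document}
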